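\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\Px}{\mathcal P_x}
\newcommand{\kN}{\mathfrak N}
\newcommand{\W}{\mathsf W}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Gasper--Rahman modules of the $q$-Onsager algebra]
{A short construction of the Gasper--Rahman modules\\ of the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac and Martin showed that a coordinate function and Iliev's $N$-variable $q$-difference operator turn the space of polynomials into a module of the $q$-Onsager algebra, with the Gasper--Rahman polynomials as a basis. Their argument rests on Iliev's bispectrality theorem. In a first part, a short algebraic proof is given which takes from the theory of special functions only the parameter symmetry and the three-term recurrence of the one-variable Askey--Wilson polynomials. Iliev's operator is factorized into two half-shift operators, and a two-term identity then removes the variables one at a time, in any order. One order produces the Gasper--Rahman basis. The opposite order reduces the defining relations to the one-variable case. In a second part, the block tridiagonal action is recovered, and the generic module is written as a direct sum of one-variable modules.
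\end{abstract}

\maketitle

{\small MSC: 33D50; 33D80; 39A13; 81R50.}

{\small {\bf Keywords}: $q$-Onsager algebra; Multivariable Askey--Wilson polynomials; $q$-difference operators; Factorization; Contiguity relations}

\section{Introduction}
The $q$-Onsager algebra \cite{Ter,Bas} has two generators $\W_0,\W_1$ and two defining relations. It underlies the theory of tridiagonal pairs, as well as integrable models such as the open XXZ spin chain. Its basic infinite dimensional module, due to Terwilliger \cite{Ter}, is the space $\C[x]$, on which $\W_0$ multiplies by $x$ and $\W_1$ is the Askey--Wilson operator \cite{AW}.

Gasper and Rahman \cite{GR1} extended the Askey--Wilson polynomials to $N$ variables, and Iliev \cite{Iliev} found a $q$-difference operator, denoted $\D^{*(N)}$ below, having these polynomials as eigenfunctions. The main theorem of Baseilhac and Martin \cite[Theorem 2.4]{BM} states that
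\[
\W_0\mapsto x_1,\qquad \W_1\mapsto \tfrac12\D^{*(N)}
\]
makes $\C[x_1,\dots,x_N]$ a module of the $q$-Onsager algebra, and that the Gasper--Rahman polynomials are a basis of it.

The first defining relation is easy to check. For the second one, the proof in \cite{BM} invokes the bispectrality theorem \cite[Theorem 5.5]{Iliev}, which is obtained in four steps. The operator is shown to be triangular. It is expanded in shift operators by an induction with several cases. It is shown, by moving contours, to be self-adjoint for the orthogonality measure of the polynomials. Finally, a duality between variables and degrees, combined with analytic continuation, yields a recurrence relation with $3^N$ terms. Groenevelt \cite{Gro} later derived bispectrality from the spectral theory of tensor products of $U_q(\mathfrak{su}(1,1))$ representations. For two discrete variables, a derivation from three-term contiguity relations is given in \cite{CFGR}. The coproduct construction of \cite{BVZ} leads to a different realization of the $q$-Onsager algebra.

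The purpose of this paper is to prove the theorem directly from the definition of the operator. No measure, duality, multivariable recurrence or quantum group is needed. The proof rests on one formula (Proposition \ref{removeD}): if $P$ is a suitable Askey--Wilson polynomial in $x_j$ and $g$ does not depend on $x_j$, then
\[
\D(Pg)=P\,\D'g,
\]
where $\D'$ is Iliev's operator in the remaining variables, with one parameter shifted. Removing $x_1,x_2,\dots,x_N$ in this order gives the Gasper--Rahman polynomials and their eigenvalues. Removing $x_1$ last gives another eigenbasis, on which $x_1$ acts by the ordinary three-term recurrence. The second defining relation follows at once.

Several ingredients have a history. The first-order relation of Lemma \ref{contig} and the resulting factorization for $N=1$ go back to Kalnins and Miller \cite{KM}. Our termwise verification of that lemma is the one used in \cite{Gro} for Al-Salam--Chihara polynomials; half-step calculations also appear in the hyperbolic setting \cite{GL}. Rains \cite{Rains} used products of half-shift operators for Koornwinder polynomials, and Scarabotti \cite{Sca} combined a factorization with different coupling orders for multivariable $q$-Hahn polynomials. The removal of a variable is an algebraic counterpart of the successive integrations in the orthogonality proof of \cite{GR1}. The description of the higher rank Askey--Wilson algebra by Casimir elements \cite{DD} and by loops on a punctured sphere \cite{CL} suggested looking for a factorization. The passage from a tridiagonal action to the defining relations is Terwilliger's argument \cite{Ter}, also used in \cite{BM}. What we have not found in the literature is the factorization of Iliev's operator for general $N$ (Lemma \ref{factor}) and the proof built on it.

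Section 2 contains the complete proof. In Section 3, we deduce the block tridiagonal action and decompose the module. Some questions are collected in Section 4. The explicit recurrence coefficients of \cite{Iliev} are not part of the theorem and are not rederived here.

\subsection{Notations}
As in \cite{BM}, $q\in\C^*$ is not a root of unity. We write $\N=\{0,1,2,\dots\}$ and
\[
(a_1,\dots,a_r;q^2)_m=\prod_{i=1}^r\prod_{k=0}^{m-1}(1-a_iq^{2k}),\qquad \chi(w)=\frac{w+w^{-1}}2 .
\]
Put $x_j=\chi(z_j)$ and $\Px=\C[x_1,\dots,x_N]$. For $n\in\N^N$, put $\kN_j=n_1+\dots+n_j$, $\kN_0=0$ and $|n|=\kN_N$. The unit vectors are denoted $e_j$.

The half-shift $T_j$ is the substitution $z_j\mapsto qz_j$, and $E_j=T_j^2$. We use multi-indices, as in $E^\nu=\prod_jE_j^{\nu_j}$. Let $\mathcal D_z$ be the algebra of finite sums $\sum_\nu f_\nu E^\nu$ with rational coefficients. Distinct $E^\nu$ restrict to distinct characters of the monoid of monomials in $x_1,\dots,x_N$. By the linear independence of characters, such a sum annihilates $\Px$ only if every $f_\nu$ is zero. This remains true if the $f_\nu$ depend on additional variables.

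\section{The $q$-Onsager algebra and half-shift operators}
In this Section, we recall the definitions, factorize Iliev's operator and prove the theorem.

\begin{defn}[See \cite{Ter,Bas}]
Let $[X,Y]_q=qXY-q^{-1}YX$ and
\[
R(X,Y)=[X,[X,[X,Y]_q]_{q^{-1}}]-\rho[X,Y].
\]
The $q$-Onsager algebra is generated by $\W_0,\W_1$, with relations
\begin{equation}\label{qDG}
R(\W_0,\W_1)=0,\qquad R(\W_1,\W_0)=0 .
\end{equation}
Throughout, $\rho=-(q^2-q^{-2})^2/4$.
\end{defn}

Expanding the brackets gives $R(X,Y)=F(\lambda,\mu)Y$, where $\lambda$ and $\mu$ stand for left and right multiplication by $X$, and
\[
F(\lambda,\mu)=(\lambda-\mu)\big(\lambda^2-(q^2+q^{-2})\lambda\mu+\mu^2-\rho\big).
\]
For our value of $\rho$, this polynomial satisfies
\begin{equation}\label{F}
F(\lambda,\chi(w))=\big(\lambda-\chi(q^{-2}w)\big)\big(\lambda-\chi(w)\big)\big(\lambda-\chi(q^2w)\big).
\end{equation}

\subsection{Askey--Wilson and Gasper--Rahman polynomials}
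Let $x=\chi(z)$ and $\phi_k=(az,az^{-1};q^2)_k$. The Askey--Wilson polynomials in base $q^2$ are
\begin{equation}\label{AW}
\begin{split}
p_m(x;a,b,c,d)=a^{-m}\sum_{k=0}^m&\frac{(q^{-2m},abcdq^{2m-2};q^2)_k}{(q^2;q^2)_k}\,q^{2k}\\
&\times(abq^{2k},acq^{2k},adq^{2k};q^2)_{m-k}\,\phi_k .
\end{split}
\end{equation}
The degree in $x$ is at most $m$, and the term $k=m$ shows that the coefficient of $x^m$ is
\begin{equation}\label{lead}
2^m(abcdq^{2m-2};q^2)_m .
\end{equation}
We use two textbook facts, see \cite{AW} or \cite[Section 7.5]{GR}:
\begin{itemize}
\item[(S)] $p_m$ is symmetric in $a,b,c,d$.
\item[(R)] If $abcd$ is not an integer power of $q$, then $xp_m$ is a linear combination of $p_{m-1},p_m,p_{m+1}$, where $p_{-1}=0$.
\end{itemize}
Both come from rational identities in $q,a,b,c,d$, so they need no reality or size conditions.

\begin{lem}[See \cite{KM}]\label{contig}
For $m\in\N$,
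\begin{multline*}
\sum_{\ep=\pm1}\frac{(1-az^\ep)(1-cz^\ep)}{1-z^{2\ep}}\,
p_m\big(\chi(qz^\ep);qa,q^{-1}b,qc,q^{-1}d\big)\\
=q^{-m}(1-acq^{2m})\,p_m(x;a,b,c,d).
\end{multline*}
\end{lem}

\begin{proof}
For $m=0$, this is the identity
\[
(1-az)(1-cz)-(z-a)(z-c)=(1-ac)(1-z^2).
\]
For general $m$, insert (\ref{AW}) on the left. The substitution replaces $\phi_k$ by
\[
(q^2az^\ep,az^{-\ep};q^2)_k=\frac{1-aq^{2k}z^\ep}{1-az^\ep}\,\phi_k .
\]
By the case $m=0$ with $aq^{2k}$ in place of $a$, the sum over $\ep$ produces $(1-acq^{2k})\phi_k$. In the coefficient of $\phi_k$, the products $ab,ad,abcd$ are unchanged, $a^{-m}$ gains a factor $q^{-m}$, and $ac$ becomes $q^2ac$. We conclude with
\[
(1-acq^{2k})(acq^{2k+2};q^2)_{m-k}=(1-acq^{2m})(acq^{2k};q^2)_{m-k}.\qedhere
\]
\end{proof}

\begin{defn}[See \cite{GR1,Iliev,BM}]
Let $\alpha=(\alpha_0,\dots,\alpha_{N+2})\in(\C^*)^{N+3}$ and $z_{N+1}=\alpha_{N+2}$. For $n\in\N^N$, the Gasper--Rahman polynomial is
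\begin{equation}\label{GR}
Q_n=\prod_{j=1}^Np_{n_j}\Big(x_j;\alpha_jq^{2\kN_{j-1}},\frac{\alpha_j}{\alpha_0^2}q^{2\kN_{j-1}},
\frac{\alpha_{j+1}}{\alpha_j}z_{j+1},\frac{\alpha_{j+1}}{\alpha_j}z_{j+1}^{-1}\Big).
\end{equation}
\end{defn}

The normalized polynomials $\widehat Q^{(N)}$ of \cite{BM} are nonzero scalar multiples of the $Q_n$ whenever they are defined. For the basis property we shall assume
\begin{equation}\label{cond}
\alpha_{j+1}^2/\alpha_0^2\notin\{1,q^{-2},q^{-4},\dots\},\qquad j=1,\dots,N.
\end{equation}
This follows from the standing assumption on $abcd$ in \cite[Section 2.1]{BM}, applied to the factors of (\ref{GR}). Some such condition is necessary: for $N=1$ and $\alpha_2=\alpha_0$, the polynomial $Q_1$ is constant.

\subsection{Factorization of Iliev's operator}
It is convenient to treat the two end parameters as variables. A \emph{chain} of length $N\ge0$ is a sequence
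\[
\Gamma=(z_0,u_0,z_1,u_1,\dots,z_N,u_N,z_{N+1})
\]
of independent variables $z_j$, separated by weights $u_j\in\C^*$. Put $u_{i,l}=u_iu_{i+1}\cdots u_{l-1}$ for $i<l$, and $U=u_{0,N+1}$. The operators below act on $\C(z_0,\dots,z_{N+1})$.

\begin{defn}[See \cite{Iliev,BM}]
For $\nu\in\{-1,0,1\}^N$, let $\Delta_\nu=\prod_{j:\,\nu_j\ne0}(E_j^{\nu_j}-1)$. If $\nu\ne0$ has support $i_1<\dots<i_s$, put $w_k=z_{i_k}^{\nu_{i_k}}$ and
\[
\Phi_\nu=\frac{\prod_{k=2}^s(u_{i_{k-1},i_k}w_{k-1}w_k;q^2)_2}{\prod_{k=1}^s(w_k^2;q^2)_2}
\prod_{\sigma=\pm1}(1-u_{0,i_1}z_0^\sigma w_1)(1-u_{i_s,N+1}w_sz_{N+1}^\sigma).
\]
Iliev's operator for the chain $\Gamma$ is
\begin{equation}\label{D}
\D_\Gamma=\frac qU\sum_{\nu\ne0}\Phi_\nu\Delta_\nu+\frac qU+\frac Uq .
\end{equation}
\end{defn}

The operator $\D_\Gamma$ does not shift $z_0,z_{N+1}$, and its coefficients are Laurent polynomials in these two variables. We may therefore specialize
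\begin{equation}\label{spec}
z_0=\alpha_0,\qquad z_{N+1}=\alpha_{N+2},\qquad u_j=\alpha_{j+1}/\alpha_j .
\end{equation}
The result is denoted $\D^{*(N)}$. It agrees term by term with the operator $\D^{*(N)}_{\{z\}}$ defined in \cite{BM}, where $\Delta_\nu$ is written $(-1)^{|\nu^-|}\overline\Delta_z^{\nu^+}\overline\nabla_z^{\nu^-}$.

\begin{defn}
For $\ep=(\ep_0,\dots,\ep_{N+1})\in\{\pm1\}^{N+2}$, set
\[
h_\ep=\frac{\prod_{j=0}^N\big(1-u_jz_j^{\ep_j}z_{j+1}^{\ep_{j+1}}\big)}{\prod_{j=1}^N\big(1-z_j^{2\ep_j}\big)} .
\]
The half-shift operators of $\Gamma$ are
\[
\A^+_\Gamma=\sum_{\ep:\ \ep_0=\ep_{N+1}=1}h_\ep T^\ep,\qquad
\A^-_\Gamma=\sum_{\ep:\ \ep_0=\ep_{N+1}=-1}h_\ep T^\ep .
\]
\end{defn}

Observe that $T^\ep$ multiplies every $z_j^{\ep_j}$ by $q$.

Let $1\le j\le N$ and $m\in\N$. To \emph{remove $z_j$ with label $m$} means to replace the segment $u_{j-1},z_j,u_j$ of $\Gamma$ by the single weight $q^{2m}u_{j-1}u_j$. The resulting chain $\Gamma_{j,m}$ has length $N-1$, and the product of its weights is $q^{2m}U$. To this removal we attach the factor
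\[
P_{j,m}=p_m\big(x_j;u_{j-1}z_{j-1},u_{j-1}z_{j-1}^{-1},u_jz_{j+1},u_jz_{j+1}^{-1}\big).
\]
It is a Laurent polynomial in $z_{j-1}$ and $z_{j+1}$, invariant under the inversion of either by (S). Hence $P_{j,m}\in\C[x_{j-1},x_j,x_{j+1}]$.

\begin{lem}\label{removeA}
If $g$ does not depend on $z_j$, then
\[
\A^\pm_\Gamma(P_{j,m}\,g)=q^{-m}P_{j,m}\,\A^\pm_{\Gamma_{j,m}}g .
\]
\end{lem}

\begin{proof}
Fix all the signs except $\ep_j$, and put
\[
a=u_{j-1}z_{j-1}^{\ep_{j-1}},\quad b=u_{j-1}z_{j-1}^{-\ep_{j-1}},\quad
c=u_jz_{j+1}^{\ep_{j+1}},\quad d=u_jz_{j+1}^{-\ep_{j+1}} .
\]
By (S), $P_{j,m}=p_m(x_j;a,b,c,d)$. Therefore
\[
T^\ep P_{j,m}=p_m\big(\chi(qz_j^{\ep_j});qa,q^{-1}b,qc,q^{-1}d\big).
\]
The function $T^\ep g$ does not depend on $\ep_j$, and the part of $h_\ep$ which does is
$(1-az_j^{\ep_j})(1-cz_j^{\ep_j})/(1-z_j^{2\ep_j})$.
By Lemma \ref{contig}, the sum over $\ep_j$ of this part times $T^\ep P_{j,m}$ equals
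\[
q^{-m}P_{j,m}\,\big(1-q^{2m}u_{j-1}u_j\,z_{j-1}^{\ep_{j-1}}z_{j+1}^{\ep_{j+1}}\big).
\]
The bracket is the factor that the new weight contributes to $\A^\pm_{\Gamma_{j,m}}$. Summing over the other signs gives the result.
\end{proof}

The case $m=0$, where $P_{j,0}=1$, is enough to identify the product $\A^+_\Gamma\A^-_\Gamma$.

\begin{lem}\label{factor}
With $y=z_0z_{N+1}$, one has
\begin{equation}\label{fact}
\D_\Gamma=\frac qU\,\A^+_\Gamma\A^-_\Gamma+qy+\frac1{qy} .
\end{equation}
\end{lem}

\begin{proof}
We use induction on $N$. For $N=0$, $\A^+_\Gamma\A^-_\Gamma=(1-Uy)(1-Uq^{-2}y^{-1})$, and both sides equal $q/U+U/q$.

Let $N\ge1$. In $\A^+_\Gamma\A^-_\Gamma$ the shifts of $z_0$ and $z_{N+1}$ cancel, and only the $E^\nu$ with $\nu\in\{-1,0,1\}^N$ occur. So the difference of the two sides of (\ref{fact}) can be written $K=\sum_\nu K_\nu\Delta_\nu$, with rational $K_\nu$ and $\Delta_0=1$.

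Fix $1\le j\le N$, and let $g$ be independent of $z_j$. Then $\Delta_\nu g=0$ whenever $\nu_j\ne0$, so $\D_\Gamma g=\D_{\Gamma_{j,0}}g$ by (\ref{D}). Lemma \ref{removeA} gives $\A^+_\Gamma\A^-_\Gamma g=\A^+_{\Gamma_{j,0}}\A^-_{\Gamma_{j,0}}g$. By induction,
\[
\sum_{\nu:\,\nu_j=0}K_\nu\Delta_\nu g=Kg=0 .
\]
Since $g$ is an arbitrary function of the other variables, $K_\nu=0$ whenever $\nu_j=0$.

It remains to consider $\nu\in\{\pm1\}^N$. For such $\nu$, $K_\nu$ is the coefficient of $E^\nu$ in $K$. This shift occurs in just one term of $\A^+_\Gamma\A^-_\Gamma$, given by $\ep=(1,\nu,1)$ and $\ep'=(-1,\nu,-1)$, with coefficient $h_\ep\,T^\ep(h_{\ep'})$. Writing $w_j=z_j^{\nu_j}$, we have
\begin{align*}
h_\ep&=(1-u_0z_0w_1)(1-u_Nw_Nz_{N+1})\,
\frac{\prod_{j=1}^{N-1}(1-u_jw_jw_{j+1})}{\prod_{j=1}^N(1-w_j^2)},\\
T^\ep(h_{\ep'})&=(1-u_0z_0^{-1}w_1)(1-u_Nw_Nz_{N+1}^{-1})\,
\frac{\prod_{j=1}^{N-1}(1-q^2u_jw_jw_{j+1})}{\prod_{j=1}^N(1-q^2w_j^2)} .
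\end{align*}
The product of these two expressions is $\Phi_\nu$. Hence $K_\nu=0$.
\end{proof}

\begin{prop}\label{removeD}
If $g$ does not depend on $z_j$, then
\[
\D_\Gamma(P_{j,m}\,g)=P_{j,m}\,\D_{\Gamma_{j,m}}g .
\]
\end{prop}

\begin{proof}
Use (\ref{fact}) for both chains and apply Lemma \ref{removeA} twice. The resulting factor $q^{-2m}$ turns $q/U$ into $q/(q^{2m}U)$, and $y$ is unchanged.
\end{proof}

\subsection{The infinite dimensional modules}
From now on we impose (\ref{spec}), and we put
\[
\theta_p=\chi\big(q^{2p-1}\alpha_{N+1}/\alpha_0\big).
\]
We call $\alpha$ \emph{generic} if no ratio $\alpha_l^2/\alpha_i^2$ with $0\le i<l\le N+1$ is an integer power of $q$. Generic parameters are dense in $(\C^*)^{N+3}$.

Let $\pi$ be an ordering of $1,\dots,N$, and let $n\in\N^N$. Remove $z_1,\dots,z_N$ in the order $\pi$, giving $z_j$ the label $n_j$. Denote by $Q_n^\pi\in\Px$ the product of the $N$ attached factors, each computed in the chain from which the variable is being removed. For $\pi=(1,2,\dots,N)$, the weight between $z_0$ and $z_j$ at the $j$-th step is $q^{2\kN_{j-1}}\alpha_j/\alpha_0$. In this case $Q_n^\pi$ is therefore the Gasper--Rahman polynomial (\ref{GR}).

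\begin{prop}\label{basis}
For every ordering $\pi$ and every $n$,
\begin{equation}\label{eigen}
\tfrac12\D^{*(N)}Q_n^\pi=\theta_{|n|}\,Q_n^\pi .
\end{equation}
If $\alpha$ is generic, $\{Q_n^\pi\,|\,n\in\N^N\}$ is a basis of $\Px$. For $\pi=(1,2,\dots,N)$, condition (\ref{cond}) is sufficient.
\end{prop}

\begin{proof}
Apply Proposition \ref{removeD} $N$ times. We reach a chain of length $0$ with weight $q^{2|n|}U$, whose operator (\ref{D}) is the scalar $2\theta_{|n|}$. This proves (\ref{eigen}).

Suppose that $z_j$ has neighbours $z_i,z_l$, with $i<j<l$, when it is removed. The attached factor then has $abcd=q^{4r}\alpha_l^2/\alpha_i^2$ for some $r\in\N$. For $\pi=(1,2,\dots,N)$ we have $i=0$ and $l=j+1$. Under either hypothesis, (\ref{lead}) shows that this factor has degree $n_j$ in $x_j$, with a nonzero \emph{constant} leading coefficient. If $j$ comes first in $\pi$, division with respect to $x_j$ thus gives
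\[
\Px=\bigoplus_{m\in\N}P_{j,m}\,\C[x_k\,|\,1\le k\le N,\ k\ne j].
\]
Repeating this in the $m$-th summand with the chain $\Gamma_{j,m}$, and so on, we obtain the basis.
\end{proof}

\begin{prop}\label{hom}
Let $\alpha\in(\C^*)^{N+3}$ and $1\le j\le N$. The operator $\D^{*(N)}$ preserves $\Px$, and the relations (\ref{qDG}) hold in $\mathcal D_z$ for $\W_0=x_j$ and $\W_1=\frac12\D^{*(N)}$.
\end{prop}

\begin{proof}
The operator $\W_1$ is a sum of terms $Y=fE^\nu$ with $\nu_j\in\{-1,0,1\}$. For each of them $Yx_j=\chi(q^{2\nu_j}z_j)Y$, so that
\[
R(x_j,Y)=F\big(\chi(z_j),\chi(q^{2\nu_j}z_j)\big)\,Y=0
\]
by (\ref{F}). This is the first relation.

Assume now that $\alpha$ is generic, and choose an ordering $\pi$ in which $j$ comes \emph{last}. By Proposition \ref{basis}, $\W_1$ preserves $\Px$ and is diagonal in the basis $\{Q_n^\pi\}$. Only the last factor of $Q_n^\pi$ depends on $n_j$. At the last step the neighbours of $z_j$ are $z_0=\alpha_0$ and $z_{N+1}=\alpha_{N+2}$. So this factor is $p_{n_j}(x_j;a,b,c,d)$, where $a,b,c,d$ are scalars independent of $n_j$, and $abcd$ is not an integer power of $q$. By (R),
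\[
x_jQ_n^\pi\in\mathrm{Span}\{Q^\pi_{n-e_j},\,Q^\pi_n,\,Q^\pi_{n+e_j}\},
\]
the first vector being omitted if $n_j=0$. In this basis, the $(n',n)$ entry of $R(\W_1,x_j)$ is the $(n',n)$ entry of $x_j$ multiplied by $F(\theta_{|n'|},\theta_{|n|})$. The entry of $x_j$ vanishes if $|n'|$ and $|n|$ differ by more than $1$. Otherwise the value of $F$ vanishes, by (\ref{F}). Hence $R(\W_1,x_j)$ annihilates $\Px$, and so it is zero in $\mathcal D_z$.

Finally, the coefficients of $R(\W_1,x_j)$ are Laurent polynomials in $\alpha$. They vanish on a dense set, hence identically. The same argument applies, for fixed $f\in\Px$, to the class of $\W_1f$ in the vector space $\C(z_1,\dots,z_N)/\Px$. Both assertions therefore hold for all $\alpha$.
\end{proof}

\begin{example}
For $N=2$, the ordering $\pi=(2,1)$ gives
\begin{align*}
Q^\pi_{n_1n_2}={}&p_{n_2}\Big(x_2;\frac{\alpha_2}{\alpha_1}z_1,\frac{\alpha_2}{\alpha_1}z_1^{-1},
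\frac{\alpha_3\alpha_4}{\alpha_2},\frac{\alpha_3}{\alpha_2\alpha_4}\Big)\\
&\times p_{n_1}\Big(x_1;\alpha_1,\frac{\alpha_1}{\alpha_0^2},
\frac{\alpha_3\alpha_4}{\alpha_1}q^{2n_2},\frac{\alpha_3}{\alpha_1\alpha_4}q^{2n_2}\Big).
\end{align*}
Multiplication by $x_1$ has three terms in this basis, against nine in the Gasper--Rahman basis.
\end{example}

Proposition \ref{hom} with $j=1$ and Proposition \ref{basis} with $\pi=(1,2,\dots,N)$ together prove the theorem of Baseilhac and Martin.

\begin{thm}[\cite{BM}, Theorem 2.4]\label{main}
For every $N\ge1$ and $\alpha\in(\C^*)^{N+3}$, the action
\[
\W_0f=x_1f,\qquad \W_1f=\tfrac12\D^{*(N)}f
\]
makes $\Px$ a module of the $q$-Onsager algebra with $\rho=-(q^2-q^{-2})^2/4$. Under the nondegeneracy condition (\ref{cond}), the Gasper--Rahman polynomials $\{Q_n\,|\,n\in\N^N\}$ are a basis of this module, and $\W_1Q_n=\theta_{|n|}Q_n$.
\end{thm}

\begin{rem}
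For $k<N$, the operator $\D^{*(k)}$ of \cite{BM} is the $k$-variable operator with its last parameter replaced by $z_{k+1}$. It shifts only $z_1,\dots,z_k$. The pair $x_j,\frac12\D^{*(k)}$ satisfies (\ref{qDG}) for every $j$. Indeed, for $j\le k$ this is Proposition \ref{hom}, which holds identically in the parameters, and for $j>k$ the two operators commute. This covers the whole family of homomorphisms in \cite[Proposition 2.3]{BM}. Moreover, the last $N-k$ factors of (\ref{GR}) do not involve $z_1,\dots,z_k$. So (\ref{eigen}) also gives all of Iliev's $q$-difference equations:
\[
\tfrac12\D^{*(k)}Q_n=\chi\big(q^{2\kN_k-1}\alpha_{k+1}/\alpha_0\big)\,Q_n .
\]
\end{rem}

\section{Block tridiagonality and the relation with one-variable modules}
In \cite{BM}, the block tridiagonal action of $\W_0$ on the Gasper--Rahman basis is an input of the proof. Here it is a consequence, by a standard argument of \cite{Ter}.

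\begin{prop}
Assume (\ref{cond}). Let $V_p=\mathrm{Span}\{Q_n : |n|=p\}$ and $V_{-1}=0$. Then, for $1\le j\le N$ and $p\in\N$,
\[
x_jV_p\subseteq V_{p-1}+V_p+V_{p+1}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{hom} and (\ref{F}), the block of $x_j$ from $V_p$ to $V_r$ is annihilated by the scalar $\prod_{s=p-1}^{p+1}(\theta_r-\theta_s)$. Now $\theta_r=\theta_s$ only if $r=s$ or $\alpha_{N+1}^2/\alpha_0^2=q^{-2(r+s-1)}$. If $|r-p|\ge2$, then $r\ne s$ and $r+s\ge1$ for the three values of $s$. The scalar is then nonzero by (\ref{cond}), so the block vanishes.
\end{proof}

The removal of variables also describes the structure of the module. For $r\in\N$, let $M_r$ denote the one-variable module $\C[x_1]$ of Theorem \ref{main} with the four parameters $(\alpha_0,\alpha_1,q^{2r}\alpha_{N+1},\alpha_{N+2})$.

\begin{prop}\label{decomp}
For generic $\alpha$, the module of Theorem \ref{main} decomposes as
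\[
\Px\cong\bigoplus_{(n_2,\dots,n_N)\in\N^{N-1}}M_{n_2+\dots+n_N}.
\]
\end{prop}

\begin{proof}
Remove $z_N,\dots,z_2$ with labels $n_N,\dots,n_2$, and let $G_{n_2\dots n_N}$ be the product of the attached factors. The proof of Proposition \ref{basis} shows that $\Px$ is the direct sum of the spaces $G_{n_2\dots n_N}\C[x_1]$. The map $g\mapsto G_{n_2\dots n_N}\,g$ from $M_{n_2+\dots+n_N}$ to $\Px$ is injective and commutes with $\W_0$. It commutes with $\W_1$ by Proposition \ref{removeD}.
\end{proof}

\begin{rem}
It is conjectured in \cite[Section 6]{BM} that the modules constructed there are irreducible for generic parameters. For the infinite dimensional module of Theorem \ref{main}, this fails as soon as $N\ge2$. In fact, (\ref{D}) shows directly that $\C[x_1]$ is a submodule for every $\alpha$.
\end{rem}

\section{Perspectives}
We close with two directions suggested by the proof.

\smallskip
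{\it Spectral problems:} Every polynomial in $\W_0,\W_1$ preserves the summands of Proposition \ref{decomp}. For generic parameters, the spectral problem on $\Px$ of the $q$-Dolan--Grady hierarchy considered in \cite[Section 4]{BM} therefore splits into one-variable problems. The truncated parameters of \cite[Section 3]{BM} are not generic in our sense. It would be useful to work out the corresponding decomposition of the finite dimensional modules.

\smallskip
{\it Non-polynomial eigenfunctions:} The proof of Lemma \ref{removeA} uses only a symmetry in the parameters and a two-term contiguity relation. One may ask whether the same argument applies to products of Askey--Wilson functions, or to the hyperbolic functions of \cite{GL}.

\end{document}
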